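\documentclass[12pt,a4paper,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Minimum degrees of infinite $H$-free graphs]
{Minimum degrees of infinite graphs with a forbidden bipartite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{infinite graphs, Tur\'an numbers, Sidon sets, even cycles, codegrees, residue classes}
\subjclass[2020]{05C35, 05C63, 11B83}

\begin{abstract}
For a graph $G$ on the positive integers, let $\delta_n(G)$ be the minimum degree of the subgraph induced by the first $n$ vertices. Conlon, Fox and Sudakov proved that if $G$ is $C_4$-free, then $\delta_n(G)\ll\sqrt{n/\log n}$ infinitely often, in analogy with a theorem of Erd\H os on Sidon sets. They asked what happens for other bipartite graphs $H$. We determine the exact order of growth for an infinite family of graphs $H$ with Tur\'an number $\Theta(n^{3/2})$: the same upper bound holds, and an explicit $H$-free graph satisfies
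$$
\delta_n(G)\ge\big(1+o(1)\big)\sqrt{n/\log n}.
$$
We also show that a logarithmic loss is unavoidable, relative to the classical bounds for finite graphs, for every bipartite $H$ with degrees at most $r$ on one side ($r\ge2$), and for every cycle whose length is divisible by four.
\end{abstract}
\maketitle

\section{Introduction}
Write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A set $\mathcal{A}\subset\N$ is a {\it Sidon set} if the sums $a+a'$ with $a\le a'$ in $\mathcal{A}$ are distinct. A Sidon subset of $[n]$ can have about $\sqrt n$ elements, but an infinite Sidon set cannot be this dense in every initial segment. Indeed, Erd\H os (see \cite[Chapter II]{HR}) proved that
\begin{align}\label{eq-erdos}
\liminf_{n\rightarrow\infty}\frac{\big|\mathcal{A}\cap[n]\big|}{\sqrt{n/\log n}}<\infty .
\end{align}
Chen \cite{Chen} extended (\ref{eq-erdos}) to $B_k$-sequences with $k$ even; for recent developments, see O'Bryant \cite{OBryant} and T\'afula \cite{Tafula}. In the other direction, Ruzsa \cite{Ruzsa} constructed a Sidon set with counting function $n^{\sqrt2-1+o(1)}$.

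The corresponding objects in graph theory are $C_4$-free graphs. For a graph $G$ with vertex set $\N$, let $G_n$ be the subgraph induced by $[n]$ and let $\delta_n(G)$ be the minimum degree of $G_n$. As usual, $\ex(n,H)$ denotes the largest number of edges in an $H$-free graph on $n$ vertices. The edge count does not show the phenomenon (\ref{eq-erdos}), since there are $C_4$-free graphs $G$ such that $G_n$ has $\gg n^{3/2}$ edges for all large $n$; see Peng and Timmons \cite{PT}. Cilleruelo \cite{Cilleruelo} conjectured that the minimum degree does show it. This was confirmed by Conlon, Fox and Sudakov \cite[Theorem 4.1]{CFS}, who proved that every $K_{s,t}$-free graph $G$ on $\N$, where $2\le s\le t$, satisfies
\begin{align}\label{eq-cfs}
\liminf_{n\rightarrow\infty}\frac{\delta_n(G)(\log n)^{1/s}}{n^{1-1/s}}<\infty .
\end{align}
They went on to raise the following question.

\begin{problem}[Conlon, Fox and Sudakov, 2020]\label{pro:1}
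Let $H$ be a bipartite graph with $\ex(n,H)=\Theta(n^{1+\alpha})$, where $\alpha>0$. Does every $H$-free graph $G$ on $\N$ satisfy $\liminf_{n\rightarrow\infty}\delta_n(G)/n^{\alpha}=0$?
\end{problem}

As for lower bounds, Cilleruelo \cite{Cilleruelo} constructed a $C_4$-free graph with
\begin{align}\label{eq-cil}
\delta_n(G)\ge n^{\sqrt2-1+o(1)}
\end{align}
and conjectured that every exponent below $1/2$ is possible. Thus, just as for Sidon sets, (\ref{eq-cfs}) and (\ref{eq-cil}) are a power of $n$ apart. To our knowledge, matching upper and lower bounds have not been obtained for any bipartite graph $H$ containing a cycle.

Our main result provides such bounds for an infinite family of graphs. Given a finite graph $F$, let $F^{(t)}$ be the bipartite graph obtained by replacing each edge of $F$ with $t$ internally disjoint paths of length two.

\begin{theorem}\label{thm:1}
There is an explicit graph $G$ on $\N$ with
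$$
\delta_n(G)\ge\big(1+o(1)\big)\sqrt{\frac{n}{\log n}}\quad\text{as }n\rightarrow\infty
$$
which contains no copy of $F^{(3)}$ for any non-bipartite graph $F$.
\end{theorem}

F\"uredi \cite{Furedi} and Alon, Krivelevich and Sudakov \cite{AKS} proved that $\ex(n,H)\ll_H n^{2-1/r}$ whenever $H$ is bipartite and all degrees on one of its sides are at most $r$. Our second theorem extends (\ref{eq-cfs}) to this whole class.

\begin{theorem}\label{thm:2}
Let $r\ge2$, and let $H$ be a bipartite graph in which all degrees on one side are at most $r$. Then every $H$-free graph $G$ on $\N$ satisfies
$$
\liminf_{n\rightarrow\infty}\frac{\delta_n(G)(\log n)^{1/r}}{n^{1-1/r}}\le C_{H,r},
$$
where $C_{H,r}$ is a constant depending only on $H$ and $r$.
\end{theorem}

This answers Problem \ref{pro:1} affirmatively for all such $H$ with $\ex(n,H)=\Theta(n^{2-1/r})$. By \cite{ARS}, these include all such $H$ that contain $K_{r,(r-1)!+1}$. Taking Theorems \ref{thm:1} and \ref{thm:2} together, we find that the logarithm of Erd\H os gives the true order of growth.

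\begin{corollary}\label{cor:1}
Let $H=F^{(t)}$, where $F$ is non-bipartite and $t\ge3$. Then $\ex(n,H)=\Theta(n^{3/2})$ and
$$
1\le\sup_G\ \liminf_{n\rightarrow\infty}\frac{\delta_n(G)}{\sqrt{n/\log n}}<\infty,
$$
where $G$ runs over all $H$-free graphs on $\N$.
\end{corollary}

The smallest graph covered by Corollary \ref{cor:1} is $K_3^{(3)}$, which has $12$ vertices and $18$ edges.

For longer even cycles Theorem \ref{thm:2} gives nothing new, because Bondy and Simonovits \cite{BS} proved that
\begin{align}\label{eq-bs}
\ex(n,C_{2k})\ll_k n^{1+1/k}.
\end{align}
Our third theorem gains a logarithmic factor over (\ref{eq-bs}) for every even $k$. It is the graph analogue of Chen's theorem, and the case $k=2$ is the result of \cite{CFS}.

\begin{theorem}\label{thm:3}
Let $k\ge2$ be even. Then every $C_{2k}$-free graph $G$ on $\N$ satisfies
$$
\liminf_{n\rightarrow\infty}\frac{\delta_n(G)}{(n/\log n)^{1/k}}\le c_k,
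$$
where $c_k$ is a constant depending only on $k$.
\end{theorem}

In particular, for even $k$, Problem \ref{pro:1} has an affirmative answer for $C_{2k}$ whenever (\ref{eq-bs}) is of the right order. We do not settle Problem \ref{pro:1} for all $H$, nor Cilleruelo's conjecture on the exponent in (\ref{eq-cil}). We return to both in the last section.

\section{Proof of Theorem \ref{thm:1}}
Dense $C_4$-free graphs usually come from the lines of a finite plane, and planes of different orders do not fit together. We use residue classes modulo primes as lines instead. Two integers can be congruent modulo only a few large primes, a fact familiar from Gallagher's larger sieve \cite{Gallagher}, and this makes lines of all sizes compatible with one another.

List the pairs $(p,a)$, with $p$ prime and $0\le a<p$, in lexicographic order as
$$
(p_1,a_1),\ (p_2,a_2),\ (p_3,a_3),\ \dots=(2,0),\ (2,1),\ (3,0),\ \dots.
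$$
For $x,y\in\N$, we say that $x$ {\it covers} $y$ if
$$
y\equiv a_x \pmod{p_x}\quad\text{and}\quad y\le p_x^2 .
$$

\begin{lemma}\label{lem:cover}
There are no $x\neq x'$ and $y\ne y'$ such that each of $x,x'$ covers each of $y,y'$.
\end{lemma}
\begin{proof}
Suppose that there are. Distinct residue classes modulo the same prime are disjoint, so $p_x\ne p_{x'}$, say $p_x<p_{x'}$. Then $p_xp_{x'}$ divides $y-y'$, although
$$
0<|y-y'|<p_x^2<p_xp_{x'} .
$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take the vertex set $(\Z/4\Z)\times\N$, and call $i$ the {\it label} of the vertex $(i,x)$. Define $G$ by joining
$$
(i,y)\ \text{ to }\ (i+1,x)\quad\text{whenever $x$ covers $y$}.
$$
We identify $(i,x)$, where $i\in\{0,1,2,3\}$, with the positive integer $4(x-1)+i+1$.

We first bound the minimum degree. Fix $0<\eta<1$, let $n$ be large, and put
$$
m=\lfloor n/4\rfloor,\qquad u=(1-\eta)\sqrt{m\log m}.
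$$
The graph $G_n$ contains all vertices $(i,x)$ with $x\le m$, and none with $x>m+1$. By the prime number theorem,
$$
\sum_{p\le u}p\sim\frac{u^2}{2\log u}\sim(1-\eta)^2m .
$$
Hence every pair $(p,a)$ with $p\le u$ is among the first $m$ pairs of our list.

Let $(i,y)$ be a vertex of $G_n$, and let $p$ be a prime with $\sqrt{m+1}<p\le u$. There is an $x\le m$ with $p_x=p$ and $a_x\equiv y\pmod p$. Since $y\le m+1<p^2$, this $x$ covers $y$, and so $(i+1,x)$ is a neighbour of $(i,y)$ in $G_n$. Different primes give different neighbours. Therefore,
$$
\delta_n(G)\ge\pi(u)-\pi\big(\sqrt{m+1}\big)\sim2(1-\eta)\sqrt{\frac{m}{\log m}}\sim(1-\eta)\sqrt{\frac n{\log n}} .
$$
As $\eta$ is arbitrary, this is the required bound.

Next we consider the common neighbours of two distinct vertices.

{\it Case I.} The labels differ by $\pm1$. Adjacent vertices have labels of opposite parity, so there is no common neighbour.

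{\it Case II.} Both labels equal $i$. By Lemma \ref{lem:cover}, at most one integer covers two given integers, and at most one integer is covered by two given integers. Thus there is at most one common neighbour with label $i+1$, and at most one with label $i-1$.

It follows that two vertices with at least three common neighbours have labels differing by $2$. Colour the vertices with label $0$ or $1$ red, and the others blue. In any copy of $F^{(3)}$ in $G$, the two ends of each edge of $F$ have three common neighbours, and so receive different colours. Hence $F$ is bipartite, which proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{thm:2} and Corollary \ref{cor:1}}
For a graph $G$ on $\N$ and a given integer $N$, let $d_z$ denote the number of neighbours of $z$ in $[N]$. We compare a lower and an upper bound for the $r$-th moment of $d_z$. The lower bound follows the idea of Erd\H os behind (\ref{eq-erdos}) and (\ref{eq-cfs}). We obtain it by Abel summation, which is used in a similar way to produce a harmonic sum in \cite{DKSSZ} and \cite{OBryant}.

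\begin{lemma}\label{lem:moment}
Let $r\ge2$, $h\ge1$ and $C>0$. Suppose that
\begin{align}\label{eq-hyp}
\delta_n(G)\ge Cn^{1-1/r}(\log n)^{-1/r}
\end{align}
for all large $n$. Then, for every sufficiently large perfect square $N$,
$$
\sum_{z:\ d_z\ge h}d_z^{\,r}\ge\frac13\left(\frac{CN}{32}\right)^r .
$$
\end{lemma}
\begin{proof}
Put
$$
\beta=1-\frac1r,\quad M=N^{3/2},\quad L=\log\frac MN=\frac{\log M}{3},\quad \lambda=\frac{CN}{2(\log M)^{1/r}} .
$$
Let $e_z=d_z$ if $d_z\ge h$ and $e_z=0$ otherwise, and let $E(n)=\sum_{z\le n}e_z$. For $N\le n\le M$, the sum $\sum_{z\le n}d_z$ equals the sum of the degrees in $G_n$ of the vertices of $[N]$. So it is at least $2\lambda n^\beta$ by (\ref{eq-hyp}). In the same range we have $hn\le hN^{3/4}n^\beta\le\lambda n^\beta$. Hence
\begin{align}\label{eq-E}
E(n)\ge\lambda n^\beta\qquad(N\le n\le M).
\end{align}
Let $w_z=\max(z,N)^{-\beta}$. For $n\ge N$, the mean value theorem gives
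$$
w_n-w_{n+1}\ge\beta(2n)^{-\beta-1}\ge\tfrac18n^{-\beta-1}.
$$
By Abel summation and (\ref{eq-E}),
$$
\sum_{z\le M}e_zw_z=E(M)w_M+\sum_{N\le n<M}E(n)(w_n-w_{n+1})\ge\frac\lambda8\sum_{N\le n<M}\frac1n\ge\frac{\lambda L}8 .
$$
Moreover, $\sum_{z\le M}w_z^{1/\beta}\le1+L\le2L$. H\"older's inequality now yields
$$
\sum_{z\le M}e_z^{\,r}\ge\frac{(\lambda L/8)^r}{(2L)^{r-1}}\ge\left(\frac\lambda{16}\right)^rL=\frac13\left(\frac{CN}{32}\right)^r,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $X$ and $Y$ be the sides of $H$, where all degrees in $Y$ are at most $r$. Put $h=\max(|X|+|Y|,r)$. Call a set of $r$ vertices of $G$ {\it light} if it has fewer than $h$ common neighbours.

We claim that every set $W$ of $h$ vertices contains a light set. Otherwise we can embed $H$ greedily, as in \cite{AKS}. Map $X$ injectively into $W$, and treat the vertices $y\in Y$ one at a time. The images of the neighbours of $y$ lie in an $r$-subset of $W$, which has at least $h$ common neighbours. Fewer than $h$ vertices have been used so far, so one of these common neighbours is available for $y$. This proves the claim.

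By averaging over $h$-subsets, every set of $d\ge h$ vertices contains at least $\binom dr/\binom hr$ light sets. Now count the pairs $(z,S)$ in which $S\subset[N]$ is light and $z$ is a common neighbour of $S$. We obtain
$$
\sum_{z:\ d_z\ge h}\binom{d_z}{r}\le h\binom hr\binom Nr .
$$
Since $\binom dr\ge(d/r)^r$ for $d\ge r$, it follows that
\begin{align}\label{eq-upper}
\sum_{z:\ d_z\ge h}d_z^{\,r}\le h(rhN)^r .
\end{align}
If (\ref{eq-hyp}) holds for all large $n$, then Lemma \ref{lem:moment} and (\ref{eq-upper}) give $C\le32rh(3h)^{1/r}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The graph $H$ contains $C_4$, and all degrees on one of its sides equal $2$. Thus $\ex(n,H)\ge\ex(n,C_4)\gg n^{3/2}$, while $\ex(n,H)\ll n^{3/2}$ by \cite{AKS,Furedi}. The supremum is finite by Theorem \ref{thm:2} with $r=2$. It is at least $1$ by Theorem \ref{thm:1}, because $H$ contains $F^{(3)}$.
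\end{proof}

\section{Proof of Theorem \ref{thm:3}}
We count paths of length $k$ with both ends in $[N]$, collecting contributions from about $\log N$ scales. There are two difficulties. Two vertices of a $C_{2k}$-free graph may be joined by many paths of length $k$. Also, we cannot regularize the degrees by dyadic pigeonholing, as this would cost more than the logarithm we hope to gain. We deal with both by weighting the paths according to a random walk.

We need two lemmas. The first bounds the number of edges at a small set of vertices.

\begin{lemma}\label{lem:small}
Let $G$ be a $C_{2k}$-free graph on $\N$, and let $B\subset[n]$. Then the degrees in $G_n$ of the vertices of $B$ have sum $O_k\big(n|B|^{1/k}\big)$.
\end{lemma}
\begin{proof}
We may assume that $b=|B|\ge1$. Split $[n]$ into at most $2n/b$ sets of size at most $b$. By (\ref{eq-bs}), the union of any one of them with $B$ spans $O_k(b^{1+1/k})$ edges. Summing over these sets gives the lemma.
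\end{proof}

The second lemma is the main step in the known proofs of (\ref{eq-bs}); see Bondy and Simonovits \cite{BS}, Verstra\"ete \cite{Verstraete} and, for this form, Pikhurko \cite{Pikhurko}.

\begin{lemma}\label{lem:levels}
Let $k\ge3$, let $\Gamma$ be a finite $C_{2k}$-free graph, and let $L_i$ be the set of vertices at distance $i$ from a vertex $v$. For $1\le i\le k-1$, the edges between $L_i$ and $L_{i+1}$ can be oriented so that all out-degrees are less than $k$.
\end{lemma}
\begin{proof}
We recall how this follows from a lemma of \cite{BS,Verstraete}, which reads as follows. Let $\Theta$ be a cycle with a chord, and let its vertex set be split into non-empty sets $A$ and $B$. Then $\Theta$ contains paths from $A$ to $B$ of all lengths $1,\dots,|V(\Theta)|-1$, unless $\Theta$ is bipartite with sides $A$ and $B$.

It suffices to show that the bipartite graph between $L_i$ and $L_{i+1}$ has no subgraph of minimum degree at least $k$. Indeed, we can then repeatedly remove a vertex of degree less than $k$ and orient its remaining edges away from it.

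Suppose that there is such a subgraph. Looking at an end of a longest path in it, we find a cycle of length at least $2k$ with a chord. Call this graph $\Theta$, and let $Y=V(\Theta)\cap L_i$. In a breadth-first search tree rooted at $v$, let $y\in L_j$ be the last common ancestor of $Y$, so that $j<i$. Choose a child of $y$ whose subtree meets $Y$. Let $A$ be the part of $Y$ in this subtree, and let $B=V(\Theta)\setminus A$. Since $\emptyset\ne A\ne Y$, the sets $A,B$ are not the sides of $\Theta$. So $\Theta$ contains a path of length $2k-2(i-j)$ from $A$ to $B$. This length is even, so the path ends in $Y\setminus A$. Together with the two tree paths from its ends to $y$, it forms a cycle of length $2k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The case $k=2$ is contained in Theorem \ref{thm:2}, so let $k=2m\ge4$. Suppose that $C\ge5$ and that
$$
\delta_n(G)\ge C(n/\log n)^{1/k}
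$$
for all large $n$. We will bound $C$ in terms of $k$. Let $N$ be sufficiently large, and put
$$
\varepsilon=(3k)^{-k},\quad J=\left\lceil\frac{\varepsilon\log N}{k\log2}\right\rceil,\quad D_0=\left\lfloor\frac C4\left(\frac N{\log N}\right)^{1/k}\right\rfloor .
$$
For $0\le j<J$, let $n_j=2^{kj}N$ and $D_j=2^jD_0$. Then $N\le n_j\le N^{1+\varepsilon}$, and we have
\begin{align}\label{eq-scales}
\delta_{n_j}(G)\ge2D_j,\qquad D_j\ge\frac{N^{1/k}}{\log N},\qquad\frac{D_j^k}{n_j}\ge\frac{(C/5)^k}{\log N}.
\end{align}
For $u\in[n_j]$, list the neighbours of $u$ in increasing order, and let $R_j(u)$ consist of those in positions $D_j+1,\dots,2D_j$. By (\ref{eq-scales}), $R_j(u)\subset[n_j]$. For fixed $u\in[N]$, the sets $R_0(u),\dots,R_{J-1}(u)$ are pairwise disjoint.

{\it Step I. A random walk at each scale.}
Fix $j$, and write $n,D,R$ for $n_j,D_j,R_j$. We define a random walk $(x_0,\dots,x_k)$ in $G_n$, whose law we denote by $\P_j$. Choose $x_0$ uniformly from $[N]$. For $1\le s\le m$, choose $x_s$ uniformly from $R(x_{s-1})$. Let $\mu_s$ be the distribution of $x_s$ for $0\le s\le m$, so that
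$$
\mu_s(u)=\frac1D\sum_{u':\ u\in R(u')}\mu_{s-1}(u')\qquad(1\le s\le m).
$$
The second half of the walk runs this process backwards. For $s=m,\dots,1$, given the walk up to $x_{k-s}=u$, we take $x_{k-s+1}=u'$ with probability
\begin{align}\label{eq-back}
\frac{\mu_{s-1}(u')}{D\mu_s(u)}\qquad\text{for each $u'$ with $u\in R(u')$}.
\end{align}
By induction, $x_{k-s}$ has distribution $\mu_s$. In particular, $x_k\in[N]$. The product of the probabilities (\ref{eq-back}) telescopes, so every walk of positive probability satisfies
\begin{align}\label{eq-walk}
\P_j(x_0,\dots,x_k)=\frac1{N^2D^k\mu_m(x_m)} .
\end{align}

{\it Step II. Typical walks.}
For $0\le s\le m$, let $\theta_s=(3k)^s\varepsilon$, so that $\varepsilon\le\theta_s\le1/(3k)$. Call a walk of positive probability {\it typical} if
\begin{align}\label{eq-typical}
\frac1{4(k+1)n}\le\mu_s(x_i)\le N^{\theta_s-1}\qquad\text{for all }0\le i\le k,\text{ where }s=\min(i,k-i).
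\end{align}
For each $i$, the lower bound in (\ref{eq-typical}) fails with probability at most $1/(4(k+1))$. To treat the upper bound, let
$$
B_s=\big\{u\in[n]:\mu_s(u)>N^{\theta_s-1}\big\}.
$$
Then $B_0=\emptyset$ and $|B_s|\le N^{1-\theta_s}$. For $s\ge1$, we distinguish whether or not $x_{s-1}$ lies in $B_{s-1}$. Lemma \ref{lem:small} and (\ref{eq-scales}) give
\begin{align*}
\mu_s(B_s)&\le\mu_{s-1}(B_{s-1})+O_k\left(\frac{N^{\theta_{s-1}-1}}{D}\,nN^{(1-\theta_s)/k}\right)\\
&\le\mu_{s-1}(B_{s-1})+O_k\big(N^{\theta_{s-1}+\varepsilon-\theta_s/k}\log N\big).
\end{align*}
The last exponent equals $\varepsilon-2\theta_{s-1}\le-\varepsilon$. Hence $\mu_s(B_s)=o(1)$ for all $s\le m$, and
\begin{align}\label{eq-most}
\P_j(\text{typical})\ge\frac34-o(1)
\end{align}
uniformly in $j$. By (\ref{eq-scales}), (\ref{eq-walk}) and (\ref{eq-typical}), each typical walk has probability at most
\begin{align}\label{eq-each}
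\frac{4(k+1)n}{N^2D^k}\le4(k+1)\left(\frac5C\right)^k\frac{\log N}{N^2}.
\end{align}

Furthermore, each step of a typical walk has conditional probability at most $\tau:=N^{-1/(4k)}$. In the first half this probability is $1/D$. In the second half, (\ref{eq-back}) and (\ref{eq-typical}) bound it by
$$
\frac{4(k+1)nN^{\theta_m-1}}{D}\le4(k+1)N^{-1/(3k)}\log N\le\tau .
$$
A union bound therefore gives the following statement.

\smallskip
\noindent$(*)$\quad{\it Suppose that to each initial segment $(x_0,\dots,x_{i-1})$, $1\le i\le k$, we assign a set of at most $k$ vertices. Then the probability that the walk is typical and some $x_i$ lies in the set assigned to $(x_0,\dots,x_{i-1})$ is at most $k^2\tau$.}
\smallskip

Applying $(*)$ to the sets $\{x_0,\dots,x_{i-1}\}$ and using (\ref{eq-most}), we get
\begin{align}\label{eq-paths}
\P_j(\text{typical, and $x_0,\dots,x_k$ are distinct})\ge\frac12 .
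\end{align}

{\it Step III. Combining the scales.}
Colour the vertices of $G_{n_{J-1}}$ with the colours $0,1,\dots,k$. Call a walk $(x_0,\dots,x_k)$ in this graph {\it colourful} if $x_i$ has colour $i$ for every $i$. Under a uniformly random colouring, a walk with distinct vertices is colourful with probability $\gamma=(k+1)^{-k-1}$. By (\ref{eq-paths}), we can fix a colouring for which
\begin{align}\label{eq-colour}
\sum_{0\le j<J}\P_j(\text{typical and colourful})\ge\frac{\gamma J}2 .
\end{align}

For $v\in[N]$, let $\Gamma_v$ be the union of all colourful walks starting at $v$. This subgraph of $G$ does not depend on $j$. If it is non-empty, then $v$ is its only vertex of colour $0$, and its edges join consecutive colours. Hence its vertices of colour $i$ are exactly those at distance $i$ from $v$ in $\Gamma_v$. For each $2\le i\le k$, we use Lemma \ref{lem:levels} to orient the edges of $\Gamma_v$ between the colours $i-1$ and $i$ so that fewer than $k$ of them leave any vertex.

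Call a colourful walk {\it rigid} if, for every $2\le i\le k$, the edge $x_{i-1}x_i$ is oriented from $x_i$ to $x_{i-1}$ in $\Gamma_{x_0}$. Given the ends $x_0$ and $x_k$ of a rigid walk, there are fewer than $k$ choices for each of $x_{k-1},\dots,x_1$ in turn. So at most $k^kN^2$ rigid walks have both ends in $[N]$.

If a colourful walk is not rigid, then some $x_i$ is one of the fewer than $k$ out-neighbours of $x_{i-1}$ of colour $i$ in $\Gamma_{x_0}$. This set is determined by $(x_0,\dots,x_{i-1})$. Hence $(*)$ and (\ref{eq-colour}) give
\begin{align}\label{eq-rigid}
\sum_{0\le j<J}\P_j(\text{typical and rigid})\ge\frac{\gamma J}2-k^2\tau J\ge\frac{\gamma J}4\ge\frac{\gamma\varepsilon\log N}{4k}.
\end{align}
On the other hand, a walk has positive probability for at most one $j$, because the sets $R_j(x_0)$ are disjoint. By (\ref{eq-each}), the left-hand side of (\ref{eq-rigid}) is therefore at most
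$$
k^kN^2\cdot4(k+1)\left(\frac5C\right)^k\frac{\log N}{N^2}.
$$
Comparing the two bounds, we conclude that
$$
\left(\frac C5\right)^k\le\frac{16(k+1)k^{k+1}}{\gamma\varepsilon}.
$$
The right-hand side depends only on $k$, and the proof is complete.
\end{proof}

\section{Final remarks}
The graph of Theorem \ref{thm:1} does not settle Cilleruelo's conjecture for $C_4$, since Lemma \ref{lem:cover} excludes only the $4$-cycles that use two labels. It does, however, determine the order of growth as soon as two $C_4$-free graphs may be combined.

\begin{theorem}\label{thm:4}
Let $g\ge2$ be an integer. Then
$$
1\le\sup_G\ \liminf_{n\rightarrow\infty}\frac{\delta_n(G)}{\sqrt{n/\log n}}<\infty,
$$
where $G$ runs over all unions of $g$ graphs on $\N$, each of which is $C_4$-free.
\end{theorem}
\begin{proof}
In the graph of Theorem \ref{thm:1}, the edges between the labels $i$ and $i+1$ form a $C_4$-free graph by Lemma \ref{lem:cover}. The graphs for $i=0$ and $i=2$ are vertex-disjoint, and so are those for $i=1$ and $i=3$. Thus the whole graph is a union of two $C_4$-free graphs, which gives the lower bound.

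Now let $G$ be the union of the $C_4$-free graphs $G^1,\dots,G^g$, and let $d_{z,i}$ be the number of neighbours of $z$ in $[N]$ in the graph $G^i$. For each $i$ we have $\sum_zd_{z,i}(d_{z,i}-1)\le N^2$. If $d_z\ge2g$, then $d_{z,i}\ge d_z/g\ge2$ for some $i$, and so $d_z^2\le2g^2d_{z,i}(d_{z,i}-1)$. Hence
$$
\sum_{z:\ d_z\ge2g}d_z^{\,2}\le2g^3N^2,
$$
and the upper bound follows from Lemma \ref{lem:moment}.
\end{proof}

The proof of Theorem \ref{thm:3} needs $k$ to be even, because the walk is reflected at its middle vertex. It does not decide Problem \ref{pro:1} for $C_6$ or $C_{10}$. The same parity restriction appears in the known results on $B_k$-sequences; see \cite{OBryant,Tafula}.

\end{document}
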